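\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\uD}{\underline{\mathcal{D}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}
\title{The Redundancy and Dispersion of Sparse Regression Codes with Optimal Encoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how much rate a sparse regression code loses, compared with an unstructured random code, in lossy compression with squared-error distortion and minimum-distance encoding. For a code with $L$ sections of $M$ columns, the loss is $(1+o(1))L\Psi+O(1)$ nats per block as $M\to\infty$. Here $\Psi=M^{-\eta+o(1)}$ is an explicit quantity attached to a single section, and $\eta$ depends only on the rate. No power allocation does better than the flat one. It follows that the codes attain the Gaussian rate-distortion function and the optimal excess-distortion exponent whenever $M\to\infty$, however slowly, and that they miss the rate-distortion function when $M$ is bounded. With $M=L^b$, they attain the optimal dispersion if and only if $b\ge 1/(2\eta)$, which answers a question of Venkataramanan and Tatikonda. The proof conditions on the correlations between the columns and the source sequence, and then follows a weighted count of solutions as the rest of the design matrix is revealed row by row.
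\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{structured} codebook for lossy compression is useful when it is cheap to store and covers the source nearly as well as Shannon's random codebook. Sparse regression codes (SPARCs) were devised for the Gaussian channel \cite{JB} and later applied to compression \cite{KRG,VJT,VST,VT}; see \cite{mono} for a survey. A SPARC stores $ML$ vectors, arranged in $L$ sections of size $M$, and generates $M^L$ codewords from them. The section size $M$ therefore controls the storage cost.

Venkataramanan and Tatikonda \cite{VT} showed that SPARCs with optimal encoding achieve $R^*(D)=\frac12\log\frac{\sigma^2}{D}$ for every ergodic source of variance $\sigma^2$, provided that $M=L^b$ with $b$ above a threshold $b_{min}$. Under a stronger condition on $b$ they obtained the optimal excess-distortion exponent, and they asked whether the optimal dispersion is attained as well. The threshold is large: at one bit per sample, $b_{min}\approx 8\times10^4$.

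In this paper we find the dependence of the distortion on $M$, with matching upper and lower bounds. The rate-distortion function and the exponent need only $M\to\infty$, so every $b>0$ works. The dispersion has a sharp threshold, which at one bit per sample is $b\approx5.14$.

We use natural logarithms. For $\s\in\mathbb R^n$, $\|\s\|$ is the Euclidean norm and $|\s|=\|\s\|/\sqrt n$. The standard Gaussian tail function is $Q$. Rates lie in a fixed interval $[R_1,R_2]\subset(0,\infty)$. The letters $C,\kappa$ denote positive constants that may change from line to line. They depend only on this interval and on parameters declared to be fixed.

\subsection{SPARCs with Optimal Encoding}

Let $\A$ be an $n\times ML$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries, independent of the source sequence $\bS$. A \emph{power allocation} is a deterministic probability vector $(p_1,\dots,p_L)$; it is \emph{flat} if $p_\ell=1/L$, as in \cite{VT}. Let $\mathcal B$ be the set of vectors $\beta\in\mathbb R^{ML}$ that have one non-zero entry, equal to $\sqrt{p_\ell}$, in each section $\ell$. We write $j_\ell(\beta)$ for the position of this entry. Given a scale $c\geq0$, the codewords are $c\A\beta$, $\beta\in\mathcal B$, and the rate is $R=(L\log M)/n$. Define
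\[
\D(\s)=\min_{\beta\in\mathcal B}|\s-c\A\beta|^2,\qquad
\uD(\s)=\inf_{c\ge0}\min_{\beta\in\mathcal B}|\s-c\A\beta|^2 .
\]
The first is the distortion of the minimum-distance encoder. The second lets the scale depend on $\s$ and $\A$ at no cost in rate, and is used in the converses. The excess-distortion probability is $P_e=P(\D(\bS)>D)$, taken over both $\bS$ and $\A$.

\subsection{Overview of the Approach}

Split every column of $\A$ into its component along $\s$ and its component orthogonal to $\s$. The former make up a single row $g$ of the rotated matrix. Conditioning on $g$ multiplies the natural bound on the expected number of solutions by a product $\W$ of $L$ independent factors, one per section. This product has mean one, but it is typically about $e^{-L\Psi}$. This gives the converse.

For achievability we show that the orthogonal components cause no comparable loss. When $M$ is large relative to $n$, a second moment calculation conditional on $g$ suffices. For smaller $M$ we reveal the remaining rows one at a time. Each row changes the number of solutions by a factor whose variance is governed by the \emph{square} of the overlap between two solutions. The overlap is small enough for the accumulated loss to be $o(L\Psi)$.

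\subsection{Related Work}

The closest results are those of \cite{VT} and its predecessor \cite{VJT}, which covers $D/\sigma^2$ below about $0.203$. With a decaying power allocation, a greedy encoder also reaches $R^*(D)$ as $M,L\to\infty$ \cite{VST}. Reeves and Venkataramanan \cite{RV} recently gave sharp finite-length bounds for correlation-based greedy encoding. The gap to the optimal distortion in these bounds is of order $\log\log M/\log M$, whereas the gap found here is a negative power of $M$.

The dispersion of lossy compression was found in \cite{IK,KV}, and that of unstructured Gaussian codebooks for general memoryless sources in \cite{ZTM}. To reach an $O(1)$ remainder we average the covering error over the source, as in \cite{Tan,Mah}.

Several ideas in the proof come from elsewhere. Conditioning on part of the disorder before taking second moments is used in \cite{Bol,DS}. Row-by-row martingales with stopping times were developed for the perceptron by Talagrand and in \cite{PX,Alt,SS}. We control pairs of codewords by Gallager's fractional moments \cite{Gal}, which take the place of the ``good solutions'' of \cite{VT}. Finally, $\Psi$ is a finite-size correction to the free energy of the random energy model. Such corrections go back to Derrida \cite{Der}; we prove the estimates we need.

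Section \ref{sec:main} states the results, and Section \ref{sec:cond} develops the conditional analysis. The theorems are proved in Section \ref{sec:proofs}. The estimate for pairs of codewords is proved in Section \ref{sec:pairs}, and the estimates for a single section in the Appendix.

\section{Main Results}\label{sec:main}

\subsection{Redundancy of SPARCs}

For $g_1,\dots,g_M$ i.i.d.\ $\mathcal N(0,1)$ and $v\ge0$, let
\begin{equation}\label{eq:W}
X_j=e^{\sqrt v g_j-v/2},\qquad W(v)=\frac1M\sum_{j=1}^MX_j,\qquad \psi(v)=-\E\log W(v).
\end{equation}
Put
\[
\theta=\theta(R)=\frac{1-e^{-2R}}{2R}\in(0,1),\qquad v_0=2\theta\log M,\qquad \Psi=\psi(v_0).
\]

\begin{thm}\label{thm:main}
Fix $\epsilon\in(0,1)$. There are $C,\kappa,M_0$ such that the following hold for all $y\ge0$ and all $n$, $L\ge1$, $M\ge M_0$ with $R\in[R_1,R_2]$.

a) Let $\gamma>0$, and take the flat allocation with $c^2=\gamma^2(1-e^{-2R})$. For every $\s$ with $|\s|\le\gamma$,
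\[
P\Big(\frac n2\log\frac{\D(\s)}{\gamma^2e^{-2R}}>(1+\epsilon)L\Psi+\frac12\log n+y\Big)\le Ce^{-\kappa y-\kappa n(1-|\s|/\gamma)}+\frac C{\sqrt n}.
\]

b) For every power allocation and every $\s\ne0$,
\[
P\Big(\frac n2\log\frac{\uD(\s)}{|\s|^2e^{-2R}}\le(1-\epsilon)L\Psi+\frac12\log n-y\Big)\le Ce^{-\kappa y}+\frac C{\sqrt n}.
\]
\end{thm}

No relation between $L$ and $M$ is assumed. The case $L=1$ is the i.i.d.\ Gaussian codebook. Thus $\frac12\log n$ is the usual cost of random coding, and $L\Psi$ is the cost of the SPARC structure. Its size is governed by
\begin{equation}\label{eq:eta}
\eta=\eta(R)=\max_{0\le a\le1}\{a-\theta a(1+a)\}=
\begin{cases}1-2\theta,&\theta\le1/3,\\ (1-\theta)^2/(4\theta),&\theta>1/3.\end{cases}
\end{equation}
The maximum is attained at $a_1=\min\{1,(1-\theta)/(2\theta)\}$.

\begin{prop}\label{prop:Psi}
For large $M$, we have $\kappa M^{-\eta}/\sqrt{\log M}\le\Psi\le CM^{-\eta}$. For fixed $R$, as $M\to\infty$,
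\[
\Psi=(1+o(1))\,M^{-\eta}\times
\begin{cases}1/2,&\theta<1/3,\\ 1/4,&\theta=1/3,\\[2pt]
\dfrac{\pi}{(1+a_1)\sin(\pi a_1)\sqrt{4\pi\theta\log M}},&\theta>1/3.\end{cases}
\]
\end{prop}

\emph{Remark}: If $n\to\infty$ first and then $M\to\infty$, the distortion is $|\s|^2e^{-2R}\big(1+(2R+o(1))\Psi/\log M\big)$. We do not determine its exact limit for a given fixed $M$. Also, the converses in this paper concern the Gaussian ensemble and do not rule out better matrices of the same size.

\subsection{Rate-Distortion Function and Excess-Distortion Exponent}

\begin{thm}\label{thm:rd}
Consider parameters $(n,L_n,M_n)$ whose rates $R_n$ converge to a fixed $R>0$.

a) Suppose that $M_n\to\infty$, and fix $\gamma,D>0$ with $\gamma^2<De^{2R}$. With the flat allocation and a suitable scale, for all large $n$,
\[
P\big(\D(\s)\le D\text{ for every $\s$ with }|\s|\le\gamma\big)\ge1-\exp(-nM_n^{\kappa}).
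\]

b) Let $u_n=1-e^{-2R_n}$. For any $M_n$, any allocation, any $\s\ne0$ and all large $n$,
\[
P\Big(\uD(\s)\le|\s|^2e^{-2R_n}\Big(1+\frac{u_n}{5M_n}\Big)\Big)\le C\exp\Big(-\frac{nu_n}{16M_n}\Big).
\]
\end{thm}

\begin{corr}\label{cor:rd}
Let the source be ergodic with mean zero and variance $\sigma^2>D$, and let $R_n\to R>R^*(D)$. If $M_n\to\infty$, then flat SPARCs achieve $P_e\to0$. For the i.i.d.\ Gaussian source they achieve
\[
\liminf_{n\to\infty}-\frac1n\log P_e\ge\frac12\Big(\frac{De^{2R}}{\sigma^2}-1-\log\frac{De^{2R}}{\sigma^2}\Big),
\]
which is the optimal exponent \cite{IKu}. If instead $M_n\le M$ for all $n$, there is $\delta>0$, depending on $M$ and $D/\sigma^2$, such that $P_e\to1$ for all allocations and scales whenever $R<R^*(D)+\delta$.
\end{corr}
\begin{IEEEproof}
Part a) gives $P_e\le P(|\bS|>\gamma)+\exp(-nM_n^\kappa)$ for any $\gamma^2\in(\sigma^2,De^{2R})$. The first term vanishes by ergodicity, and the second is smaller than any exponential in $n$. For the exponent, apply Cram\'er's theorem to the first term and let $\gamma^2$ increase to $De^{2R}$ sufficiently slowly with $n$. The last claim follows from part b), since $|\bS|^2\to\sigma^2$ in probability.
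\end{IEEEproof}

\subsection{Dispersion of SPARCs}

\begin{thm}\label{thm:disp}
Fix an i.i.d.\ source with $\E S^2=\sigma^2$, $\E S^6<\infty$ and $V=\mathrm{Var}(S^2)/(4\sigma^4)>0$. Fix $D\in(0,\sigma^2)$ and $\delta,\epsilon\in(0,1)$, and put
\[
B_n=nR^*(D)+\sqrt{nV}\,Q^{-1}(\delta)+\tfrac12\log n .
\]
There are $C_1,M_0$ such that, for $M\ge M_0$ and $R\in[R_1,R_2]$:

a) If $nR\ge B_n+(1+\epsilon)L\Psi+C_1$, then $P_e\le\delta$ for the flat allocation and a suitable scale.

b) If $nR\le B_n+(1-\epsilon)L\Psi-C_1$, then $P(\uD(\bS)>D)>\delta$ for every allocation.
\end{thm}

For the Gaussian source $V=\frac12$, and the best code of any kind needs $B_n+O(\log n)$ nats \cite[Theorem 40]{KV}.

\begin{corr}\label{cor:disp}
In the setting of Theorem \ref{thm:disp}, let $M=\lceil L^b\rceil$ with $b>0$ fixed, and let $\eta=\eta(R^*(D))$. SPARCs achieve $P_e\le\delta$ with $nR=B_n+o(\sqrt n)$ if and only if $b\ge1/(2\eta)$. They do so with $nR=B_n+O(\log n)$ if and only if $b\ge1/\eta$.
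\end{corr}
\begin{IEEEproof}
All the rates concerned are $R^*(D)+O(n^{-1/2})$, and $\eta(\cdot)$ is locally Lipschitz. Hence Proposition \ref{prop:Psi} places $L\Psi$ between $\kappa L^{1-b\eta}/\sqrt{\log L}$ and $CL^{1-b\eta}$. Now apply Theorem \ref{thm:disp}, noting that $n=\Theta(L\log L)$ and that consecutive values of $L\log M$ differ by $O(\log n)$.
\end{IEEEproof}

\section{Conditioning on the Source Direction}\label{sec:cond}

In this section the allocation is flat and $M$ is large. Since $n\ge(\log M)/R_2$, the block length is then large as well. We write
\[
t=e^{-2R},\qquad u=1-t,\qquad \tau=u/t,\qquad\text{so that}\quad Lv_0=nu,\quad t^{-n/2}=M^L .
\]

\subsection{First steps of the proof}

We begin with the facts we need about one section. With $X_j$ as in \eqref{eq:W}, let $\mu(j)=X_j/(MW(v))$, a random probability distribution on $\{1,\dots,M\}$.

\begin{lem}\label{lem:sec}
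Take $v=v_0$ in a) and b). The constants $C$ do not depend on $a$.

a) For $f\ge0$, $\E\sum_j\mu(j)f(g_j-\sqrt{v_0})\le C\,\E f(g_1)$. For $|a|\le1$,
\begin{equation}\label{eq:mumom}
\E\sum_j\mu(j)^{1+a}\le CM^{-a+\theta a(1+a)} .
\end{equation}

b) For $|a|\le\frac12$, $\log\E W(v_0)^a\le-a\Psi+Ca^2\Psi$.

c) Fix a sufficiently small $a>0$, and let $M$ be large depending on $a$. If $v_\ell\ge0$ and $\sum_\ell v_\ell\ge Lv_0$, then $\prod_\ell\E W(v_\ell)^a\le\exp(-a(1-Ca)L\Psi)$.
\end{lem}
\begin{IEEEproof}See the Appendix.\end{IEEEproof}

Consider a design matrix with $n+1$ rows, numbered $0,\dots,n$. Denote row $0$ by $g=(g_{\ell j})$, and write the product of the matrix with $\beta$ as $(G(\beta),\Y(\beta))\in\mathbb R\times\mathbb R^n$. The squared distance from this point to $(\sqrt{n/u},0,\dots,0)$ is
\[
d(\beta)=\big(\sqrt{n/u}-G(\beta)\big)^2+\|\Y(\beta)\|^2 ,
\]
and the Shannon limit corresponds to $d_0=n/\tau$. The \emph{overlap} $q(\beta,\beta')=\langle\beta,\beta'\rangle$ is the fraction of sections in which $\beta$ and $\beta'$ agree. It is also the correlation between $Y_i(\beta)$ and $Y_i(\beta')$.

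Form $W_\ell$ and $\mu_\ell$ from the entries of $g$ in section $\ell$, with $v=v_0$. Let
\[
\W=\prod_\ell W_\ell,\qquad \mu(\beta)=\prod_\ell\mu_\ell(j_\ell(\beta)),\qquad \zeta(\beta)=G(\beta)-\sqrt{nu},\qquad \omega(\Y)=t^{-n/2}e^{-\tau\|\Y\|^2/2}.
\]
Thus $\mu$ is a probability distribution on $\mathcal B$, and $\omega$ is the density of $\mathcal N(0,tI_n)$ with respect to $\mathcal N(0,I_n)$. Define
\begin{equation}\label{eq:H}
H(\beta)=\frac n2\Big(\frac{d(\beta)}{d_0}-1\Big)+\log\W
=\frac\tau2\big(\|\Y\|^2-nt\big)-\sqrt{nu}\,\zeta+\frac\tau2\zeta^2+\log\W ,
\end{equation}
where the argument $\beta$ is omitted on the right. Since $e^{\sqrt{nu}\,G(\beta)-nu/2}=M^L\W\mu(\beta)$, we have
\begin{equation}\label{eq:key}
e^{-H(\beta)}=\mu(\beta)\,\omega(\Y(\beta))\,e^{-\tau\zeta(\beta)^2/2}.
\end{equation}
Our aim is to show that $H_*=\min_\beta H(\beta)$ is small compared with $L\Psi$.

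To state this we need a second exponent. Let $\theta'=\tau/(2R)$ and
\[
a_2=\frac{\theta'-1}{2\theta'}\in\Big(0,\frac12\Big),\qquad \eta'=\theta'a_2(1-a_2)-a_2=\frac{(\theta'-1)^2}{4\theta'} .
\]
The function $(x-1)^2/(4x)$ is invariant under $x\mapsto1/x$ and increasing for $x>1$. Moreover $\theta\theta'=(\sinh R/R)^2>1$. Therefore $\eta'>(1-\theta)^2/(4\theta)\ge\eta$. Set
\[
\eta_*=\min\Big\{\frac{5\eta}4,\frac{\eta+\eta'}2\Big\},\qquad \Lambda=\log n+nM^{-\eta_*},\qquad q_1=\max\{M^{-7\eta/8},n^{-7/8}\}.
\]
Uniformly in $R$ and $L$, we have $\eta_*-\eta\ge\kappa$, and $\Lambda=o(nq_1)$ as $M\to\infty$.

\begin{prop}\label{prop:H}
a) $P(H_*>C\Lambda)\le C/n$.

b) If $nM^{-\eta_*}\le1$, then $P(H_*>\frac12\log n+y)\le C(e^{-\kappa y}+1/n)$ for all $y\ge0$.
\end{prop}

\subsection{A weighted count of solutions}

For a level $h\ge0$, define
\[
w(\beta)=e^{-h-2(H(\beta)-h)_+}=e^{-H(\beta)}e^{-|H(\beta)-h|},\qquad Z=\sum_\beta w(\beta).
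\]
The constants in Lemmas \ref{lem:first}--\ref{lem:row} do not depend on $h$. By \eqref{eq:key}, for $0\le a\le\frac12$,
\begin{equation}\label{eq:wbound}
w(\beta)\le e^{-ah}\big(\mu(\beta)\omega(\Y(\beta))\big)^{1-a}e^{-|H(\beta)-h|/2}.
\end{equation}
Let $\F_i$ be generated by rows $0,\dots,i$, and put $w_i(\beta)=\E[w(\beta)\mid\F_i]$ and $Z_i=\sum_\beta w_i(\beta)$. In particular $Z_0=\E[Z\mid g]$ and $Z_n=Z$.

By Stirling's formula, the $\chi^2_n$ density is at most $C/\sqrt n$, and it is at least $\kappa n^{-1/2}e^{-x^2/n}$ at $n+x$ for $|x|\le n/2$. After the change of measure by $\omega$, the first term on the right of \eqref{eq:H} is distributed as $\frac u2(\chi^2_n-n)$. So \eqref{eq:wbound} with $a=0$ gives, for $y\ge0$,
\begin{equation}\label{eq:upper}
Z_0\le\frac C{\sqrt n},\qquad \E\Big[\sum_\beta w(\beta)\ind\{H(\beta)>h+y\}\Bigm|g\Big]\le\frac{Ce^{-y/2}}{\sqrt n}.
\end{equation}
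In the second bound we used $e^{-|H-h|}\le e^{-y/2}e^{-|H-h|/2}$ on the event concerned. A lower bound on $Z$ will therefore force $H_*$ to be not much larger than $h$.

\begin{lem}\label{lem:first}
If $0\le h,z\le\kappa n$, then with probability at least $1-6e^{-z}$,
\[
Z_0\ge\kappa n^{-1/2}\exp\big(-C(z+nM^{-2\eta}+h^2/n)\big).
\]
\end{lem}
\begin{IEEEproof}
Draw $g$, and then draw $\beta$ from $\mu$. Under this joint law, $\zeta(\beta)$ is $L^{-1/2}$ times a sum of $L$ i.i.d.\ terms $g_{\ell j_\ell}-\sqrt{v_0}$. By Lemma \ref{lem:sec}a), they are sub-Gaussian with a bounded parameter. Gaussian integration by parts shows that their mean is $-\sqrt{v_0}\,\E\sum_j\mu_1(j)^2$, and \eqref{eq:mumom} gives
\begin{equation}\label{eq:coll}
\E\sum_j\mu_1(j)^2\le\E\sum_j\mu_1(j)^{1+a_1}\le CM^{-\eta}.
\end{equation}
So $|\zeta|\le C(\sqrt nM^{-\eta}+\sqrt z)$ with joint probability at least $1-2e^{-z}$. By Markov's inequality, for $g$ outside an event of probability $4e^{-z}$, the $\beta$ that satisfy this bound have $\mu$-mass at least $\frac12$.

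Next, $|\log\W|\le2L\Psi+Cz$ outside an event of probability $2e^{-z}$. The upper tail follows from $\E\W=1$, and the lower tail from Lemma \ref{lem:sec}b) with a small negative $a$.

For these $g$ and $\beta$, the number $x=h+\sqrt{nu}\,\zeta-\frac\tau2\zeta^2-\log\W$ satisfies $|x|\le C(h+nM^{-\eta}+\sqrt{nz})$. This is at most $un/8$ if the constant in the hypothesis is small enough. By \eqref{eq:H}, \eqref{eq:key} and the lower bound on the $\chi^2_n$ density,
\[
w_0(\beta)=\mu(\beta)e^{-\tau\zeta^2/2}\,\E e^{-|\frac u2(\chi_n^2-n)-x|}\ge\kappa n^{-1/2}\mu(\beta)e^{-\tau\zeta^2/2-Cx^2/n}.
\]
Summing over $\beta$ proves the lemma.
\end{IEEEproof}

The main technical lemma bounds the total weight of pairs with large overlap,
\[
\Pi=\sum_{\beta,\beta'}w(\beta)w(\beta')\ind\{q(\beta,\beta')>q_1\}.
\]
\begin{lem}\label{lem:pairs}
$\E\sqrt\Pi\le ne^{-\kappa nq_1}+Cn^{-1/2}\big(\sqrt n\,e^{-h}\big)^{a_2/2}\exp(LM^{-\eta_*})$.
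\end{lem}
\begin{IEEEproof}See Section \ref{sec:pairs}.\end{IEEEproof}

The next lemma describes the effect of one row. We write $\langle\cdot\rangle_i$ for the average over two independent samples $\beta,\beta'$ from the distribution $w_i/Z_i$.

\begin{lem}\label{lem:row}
Let $\nu=1/(32\tau)$ and $0\le i<n$. Then
\begin{align}
\E[w_{i+1}(\beta)w_{i+1}(\beta')\mid\F_i]&\le\big(1+Cq(\beta,\beta')^2\big)w_i(\beta)w_i(\beta'),\label{eq:row1}\\
\E[(Z_{i+1}/Z_i)^{-\nu}\mid\F_i]&\le1+C\langle q^2\rangle_i^{7/8}.\label{eq:row2}
\end{align}
\end{lem}
\begin{IEEEproof}
Given $\F_i$, we have $w_{i+1}(\beta)=F(Y_{i+1}(\beta)^2)$ for a function $F$ with $e^{-\tau x}F(0)\le F(x)\le F(0)$ for $x\geq0$. This holds because $\log w$ is a non-increasing, $2$-Lipschitz function of $H$. Hence $w_{i+1}(\beta)/w_i(\beta)=\varphi_\beta(Y_{i+1}(\beta))$, where $\varphi_\beta$ is even, has Gaussian mean one, and satisfies
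\[
e^{-\tau x^2}\le\varphi_\beta(x)\le\sqrt{1+2\tau}.
\]
An even function has no Hermite component of degree one. The covariance of the ratios for $\beta$ and $\beta'$ is therefore at most $q^2\|\varphi_\beta\|_2\|\varphi_{\beta'}\|_2\le(1+2\tau)q^2$, which proves \eqref{eq:row1}.

It follows that $\xi=Z_{i+1}/Z_i$ has conditional mean one and conditional variance at most $C\langle q^2\rangle_i$. By convexity, $\xi^{-8\nu}\le\langle e^{Y_{i+1}(\beta)^2/4}\rangle_i$, so $\E[\xi^{-8\nu}\mid\F_i]\le\sqrt2$. Now take expectations in
\[
\xi^{-\nu}\le1-\nu(\xi-1)+C(\xi-1)^2+\xi^{-\nu}\ind\{\xi<\tfrac12\}.
\]
By the H\"older and Chebyshev inequalities, the last term contributes at most $C\langle q^2\rangle_i^{7/8}$.
\end{IEEEproof}

\subsection{Proof of Proposition \ref{prop:H}}

\textbf{Part a).} We will choose constants $K$ and $K'$ in that order, set $h=K'\Lambda$, and then take $M$ large. In particular $h^2/n\le\Lambda$. Lemma \ref{lem:first} with $z=\log n$ gives $P(Z_0<e^{-K_0\Lambda})\le6/n$, where $K_0$ does not depend on $K$ or $K'$.

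We first control the overlap at all times. Let $m=\lceil16(K+1)\Lambda/\log(1/q_1)\rceil\ge2$, and define
\[
N_i=\Big\|\sum_\beta w_i(\beta)\beta^{\otimes m}\Big\|=Z_i\langle q^m\rangle_i^{1/2}.
\]
As the norm of a vector-valued martingale, $N_i$ is a submartingale. Splitting pairs according to whether $q\le q_1$ gives $N_n\le q_1^{m/2}Z+\sqrt\Pi$. Also $q_1^{m/2}\ge e^{-(8K+9)\Lambda}$. Since $\Lambda=o(nq_1)$ and $LM^{-\eta_*}\le\Lambda$, Lemma \ref{lem:pairs} gives $\E\sqrt\Pi\le q_1^{m/2}$ once $K'$ is large in terms of $K$. By \eqref{eq:upper}, $\E Z\le1$, so Doob's inequality yields
\begin{equation}\label{eq:doob}
P\big(\max_iN_i>nq_1^{m/2}\big)\le2/n .
\end{equation}

Let $T$ be the first $i$ for which $Z_i<e^{-K\Lambda}$ or $N_i>nq_1^{m/2}$, with $T=n$ if there is none. For $i<T$,
\[
\langle q^2\rangle_i\le(N_i/Z_i)^{4/m}\le q_1^2e^{4(K+1)\Lambda/m}\le q_1^{7/4}.
\]
The right side of \eqref{eq:row2} is then at most $1+Cq_1^{3/2}$, and $nq_1^{3/2}\le nM^{-21\eta/16}+1\le\Lambda$. Iterating \eqref{eq:row2} up to time $T$ gives $\E(Z_T/Z_0)^{-\nu}\le e^{C\Lambda}$, with $C$ independent of $K$ and $K'$. Hence
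\[
P\big(Z_T<e^{-K\Lambda},\ Z_0\ge e^{-K_0\Lambda}\big)\le e^{C\Lambda-\nu(K-K_0)\Lambda}\le1/n
\]
for a suitable $K$. Together with \eqref{eq:doob}, this shows that $T=n$ and $Z\ge e^{-K\Lambda}$ with probability at least $1-9/n$. Finally, \eqref{eq:upper} with $y=h$ gives
\[
P(H_*>2h,\ Z\ge e^{-K\Lambda})\le Ce^{K\Lambda-h/2}\le C/n
\]
if $K'\ge2K+2$.

\textbf{Part b).} Here $\Lambda\le2\log n$, so part a) covers values of $y$ above a constant times $\log n$. It suffices to show that $P(H_*>h+y)\le Ce^{-\kappa y}$ for $h=\frac12\log n+y$ and $0\le y\le C\log n$.

The hypothesis gives $q_1\le n^{-7/10}$. Let $U=\sqrt{Z^2-\Pi}$, so that $Z-\sqrt\Pi\le U\le Z$. Only pairs with $q\le q_1$ contribute to $U^2$, so iterating \eqref{eq:row1} gives $\E[U^2\mid g]\le(1+Cn^{-2/5})Z_0^2$. Expanding the square,
\[
\E[(U-Z_0)^2\mid g]\le Cn^{-2/5}Z_0^2+2Z_0\E[\sqrt\Pi\mid g].
\]
We bound $P(Z<Z_0/2\mid g)$ by Chebyshev's inequality, and use \eqref{eq:upper} on the complementary event. This gives
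\[
P(H_*>h+y\mid g)\le Cn^{-2/5}+\frac C{Z_0}\Big(\E[\sqrt\Pi\mid g]+\frac{e^{-y/2}}{\sqrt n}\Big).
\]
By Lemma \ref{lem:pairs}, $\E\sqrt\Pi\le Cn^{-1/2}e^{-a_2y/2}$. By Lemma \ref{lem:first}, $Z_0\ge\kappa n^{-1/2}e^{-C_0z}$ with probability at least $1-6e^{-z}$, for a constant $C_0$. Averaging over $g$,
\[
P(H_*>h+y)\le6e^{-z}+Cn^{-2/5}+Ce^{C_0z-a_2y/2}.
\]
With $z=a_2y/(4C_0)$, each term is at most $Ce^{-\kappa y}$, because $y\le C\log n$. \hfill\IEEEQED

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Achievability.} If $nM^{-\eta_*}>1$, then $\Lambda\le CnM^{-\eta_*}\log M=o(L\Psi)$ by Proposition \ref{prop:Psi}. So in either case Proposition \ref{prop:H} gives
\[
P\big(H_*>\tfrac\epsilon2L\Psi+\tfrac12\log n+y\big)\le C(e^{-\kappa y}+1/n).
\]
Lemma \ref{lem:sec}b) with a small negative $a$ gives
\[
P\big(-\log\W>(1+\tfrac\epsilon2)L\Psi+y\big)\le e^{-\kappa y}.
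\]
Part a) of the theorem follows from these two bounds once we show that, with probability at least $1-C/n$,
\begin{equation}\label{eq:reduce}
\frac n2\log\frac{\D(\s)}{\gamma^2t}\le H_*-\log\W-\frac{tn}8\Big(1-\frac{|\s|}\gamma\Big).
\end{equation}

Let $r=\min\{1-|\s|/\gamma,\,t/2\}$. Append a coordinate to $\s$ so that its norm becomes $(1-r)\gamma\sqrt n$, and append an independent Gaussian row to $\A$. Distances to codewords can only increase. Rotate the extended source vector onto coordinate $0$ and divide by $c=\gamma\sqrt u$. The rotated matrix is again i.i.d.\ Gaussian, and for every $\beta$,
\begin{equation}\label{eq:pad}
\frac{\D(\s)}{\gamma^2t}\le\frac1{d_0}\Big[\big((1-r)\sqrt{n/u}-G(\beta)\big)^2+\|\Y(\beta)\|^2\Big].
\end{equation}

Let $\beta_*$ minimize $H$. By \eqref{eq:key}, the expected number of $\beta$ with $H(\beta)\le tn/16$ and $|\zeta(\beta)|>\frac t2\sqrt{n/u}$ is at most $e^{tn/16-tn/8}$. Combined with Proposition \ref{prop:H}a), this shows that with probability at least $1-C/n$,
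\[
x:=\sqrt{n/u}-G(\beta_*)=t\sqrt{n/u}-\zeta(\beta_*)\ge\tfrac t2\sqrt{n/u}\ge r\sqrt{n/u}.
\]
Then $(x-r\sqrt{n/u})^2\le x^2-xr\sqrt{n/u}\le x^2-rd_0/2$, and the right side of \eqref{eq:pad} at $\beta_*$ is at most $d(\beta_*)/d_0-r/2$. Now \eqref{eq:reduce} follows from \eqref{eq:H}, the inequality $\log\rho\le\rho-1$, and $r\ge\frac t2(1-|\s|/\gamma)$.

\textbf{Converse.} We first show that for $n\ge3$ and all $\rho>0$,
\begin{equation}\label{eq:chi}
P(\chi^2_{n-1}\le nt\rho^2)\le Cn^{-1/2}e^{-nR+nu\rho-nu/2}.
\end{equation}
For $\rho>t^{-1/2}$ the exponent is at least $n(2\sinh R-R-u/2)\ge\kappa n$, so the bound is trivial. Otherwise, change the variance of the underlying Gaussians to $t\rho\le\sqrt t$. The bound on the $\chi^2$ density shows that the probability is
\[
(t\rho)^{(n-1)/2}\,\E\big[e^{(1-t\rho)\chi^2_{n-1}/2}\ind\{\chi^2_{n-1}\le n\rho\}\big]\le Cn^{-1/2}(t\rho)^{(n-1)/2}e^{n(\rho-t\rho^2)/2}.
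\]
The inequalities $\log\rho\le\rho-1$ and $\rho^2\ge2\rho-1$ now give \eqref{eq:chi}.

Take any allocation, rotate $\s$ onto the first coordinate, and write $\A\beta=(G(\beta),\Y(\beta))$ with $\Y(\beta)\in\mathbb R^{n-1}$. Let $g$ be the first row. For $z\ge0$ put
\[
t_z=t\,\frac{1+2z/(nu)}{1+2zt/(nu)}<1,\qquad\text{so that}\quad\frac n2\log\frac{t_z}t\ge z-\frac{z^2}{nu^2}.
\]
Optimizing over the scale shows that $\uD(\s)\le|\s|^2t_z$ only if some $\beta$ has $G>0$ and
\[
\|\Y\|^2\le\frac{t_z}{1-t_z}G^2=nt\rho^2,\qquad \rho=\frac{G\sqrt{nu+2z}}{nu}.
\]
A union bound over $\beta$ and \eqref{eq:chi} give, for any $M$,
\begin{equation}\label{eq:conv}
P(\uD(\s)\le|\s|^2t_z\mid g)\le\frac{C}{\sqrt n\,M^L}\sum_\beta e^{\sqrt{nu+2z}\,G(\beta)-nu/2}=\frac{Ce^z}{\sqrt n}\prod_\ell W_\ell\big((nu+2z)p_\ell\big),
\end{equation}
where the $W_\ell(\cdot)$ are independent copies of $W(\cdot)$.

Let $z=\max\{0,\ (1-\frac\epsilon2)L\Psi+\frac12\log n-y+1\}$. For large $M$ we have $z^2/(nu^2)\le\frac\epsilon2L\Psi+1$. The event in part b) therefore implies $\uD(\s)\le|\s|^2t_z$. If $z=0$, taking expectations in \eqref{eq:conv} bounds its probability by $C/\sqrt n$. If $z>0$, we use $\min\{1,x\}\le x^a$ and Lemma \ref{lem:sec}c), with $a$ so small that $Ca\le\epsilon/2$ there. The resulting bound is $Ce^{-ay}$. \hfill\IEEEQED

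\subsection{Proof of Theorem \ref{thm:rd}}

For part a), choose $R'\in(0,R)$ and $\delta>0$ with $\gamma e^{-R'}+3\delta<\sqrt D$. Inside each section, take $J=\lfloor M/M'\rfloor$ disjoint groups of $M'=\lceil M^{R'/R}\rceil$ columns. This produces $J$ independent subcodes, each a SPARC whose rate tends to $R'$. Use the scale that Theorem \ref{thm:main}a) prescribes for them.

Fix $\s$ with $|\s|\le\gamma$. For one subcode, that theorem with $y=\log n$ shows that the median of $\sqrt{\D(\s)}$ is at most $\sqrt D-2\delta$ for large $n$, uniformly in $\s$. Also, $\sqrt{\D(\s)}$ is a $(\gamma/\sqrt n)$-Lipschitz function of the matrix entries. By Gaussian concentration, it exceeds $\sqrt D-\delta$ with probability at most $e^{-n\delta^2/(2\gamma^2)}$. For the full code this probability is raised to the power $J$.

The ball $\{|\s|\le\gamma\}$ has a $\delta$-net with at most $(1+2\gamma/\delta)^n$ points, and $\sqrt{\D(\cdot)}$ is $1$-Lipschitz for $|\cdot|$. A union bound over the net proves part a), since $J$ grows as a positive power of $M$.

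For part b), let $\bar g$ be the average of $g_1,\dots,g_M$. Then $W(v)$ is the product of $e^{\sqrt v\bar g-v/(2M)}$ and an independent factor of mean one, so $\E W(v)^{1/2}\le e^{-v/(8M)}$. Take $z=nu/(8M)$, for which $t_z\ge t(1+u/(5M))$. Using $\min\{1,x\}\le\sqrt x$ in \eqref{eq:conv} gives the bound $Ce^{z/2-nu/(8M)}=Ce^{-nu/(16M)}$. \hfill\IEEEQED

\subsection{Proof of Theorem \ref{thm:disp}}

By the Berry--Esseen theorem, uniformly in $x$,
\begin{equation}\label{eq:BE}
P\big(|\bS|^2>\sigma^2(1+2x\sqrt{V/n})\big)=Q(x)+O(n^{-1/2}).
\end{equation}
In particular, $|\bS|^2$ falls in any interval of length $1/n$ with probability at most $C/\sqrt n$. Define $\gamma_\pm$ by
\[
\frac n2\log\frac D{\gamma_\pm^2e^{-2R}}=(1\pm\epsilon)L\Psi+\frac12\log n .
\]
Apply Theorem \ref{thm:main}a) with $\gamma=\gamma_+$ and $y=0$. Apply Theorem \ref{thm:main}b) with $y=n\log(|\bS|/\gamma_-)$ when $|\bS|>\gamma_-$. Averaging over $\bS$,
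\begin{align*}
P_e&\le P(|\bS|>\gamma_+)+C\E\big[e^{-\kappa n(1-|\bS|/\gamma_+)}\ind\{|\bS|\le\gamma_+\}\big]+C/\sqrt n,\\
P(\uD(\bS)>D)&\ge P(|\bS|>\gamma_-)-C\E\big[(\gamma_-/|\bS|)^{\kappa n}\ind\{|\bS|>\gamma_-\}\big]-C/\sqrt n .
\end{align*}
Summing over intervals of length $1/n$ shows that both expectations are at most $C/\sqrt n$.

The hypothesis of part a) gives $\frac n2\log(\gamma_+^2/\sigma^2)\ge\sqrt{nV}Q^{-1}(\delta)+C_1$. By \eqref{eq:BE}, for large $n$,
\[
P(|\bS|>\gamma_+)\le\delta-(\kappa C_1-C)/\sqrt n .
\]
In the same way, the hypothesis of part b) gives $P(|\bS|>\gamma_-)\ge\delta+(\kappa C_1-C)/\sqrt n$. Taking $C_1$ large proves both parts. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:pairs}}\label{sec:pairs}

Fix $k\in\{1,\dots,L\}$, and write $q=k/L$ and $\bar q=1-q$. Let $B_k(\beta)$ be the total weight of the $\beta'$ that agree with $\beta$ in exactly $k$ sections, and let $\Pi_k=\sum_\beta w(\beta)B_k(\beta)$. Then $\sqrt\Pi\le\sum_{k>q_1L}\sqrt{\Pi_k}$. For $a\in(0,1]$ we have $B_k\le Z^{1-a}B_k^a$. The Cauchy--Schwarz inequality and \eqref{eq:upper} therefore give
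\begin{equation}\label{eq:Tk}
\E\sqrt{\Pi_k}\le Cn^{-(1-a)/4}\sqrt{T_k},\qquad T_k=\E\sum_\beta w(\beta)B_k(\beta)^a .
\end{equation}
We will choose $a$ according to $q$.

For a set $\K$ of $k$ sections, let $\Y_\K$ be the contribution of these sections to $\Y(\beta)$, and let $\mu_\K(\beta)=\prod_{\ell\in\K}\mu_\ell(j_\ell(\beta))$. Condition on $g$ and on the columns used by $\beta$; this determines $w(\beta)$. Since $w\le\mu\omega$, the $\beta'$ that agree with $\beta$ exactly on $\K$ have expected total weight at most $\mu_\K(\beta)\bar\omega$, where
\[
\bar\omega=\E[\omega(\Y)\mid\Y_\K]=(1-uq)^{-n/2}\exp\Big(-\frac{u\|\Y_\K\|^2}{2(1-uq)}\Big).
\]
By the subadditivity and concavity of $x^a$,
\begin{equation}\label{eq:T0}
T_k\le\sum_{|\K|=k}\E\sum_\beta w(\beta)\,\mu_\K(\beta)^a\,\bar\omega^a .
\end{equation}
Each coordinate of $(\Y_\K,\Y)$ is distributed as $(\sqrt q\,\xi_1,\sqrt q\,\xi_1+\sqrt{\bar q}\,\xi_2)$, with $\xi_1,\xi_2$ independent standard Gaussians. Evaluating the Gaussian integrals gives
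\begin{align}
\E[\omega\,\bar\omega^a]&=\big[(1-uq)^a(1+auq)\big]^{-n/2},\label{eq:G1}\\
\E[\omega^{1-a}\bar\omega^a]&=\Big[(1+\tau\bar q)^a\Big(1-au\bar q-\frac{a^2u^2q\bar q}{1-uq}\Big)\Big]^{-n/2}.\label{eq:G2}
\end{align}
Using $w\le\mu\omega$ in \eqref{eq:T0}, together with \eqref{eq:mumom} and \eqref{eq:G1}, we obtain
\begin{equation}\label{eq:T1}
T_k\le\binom Lk\big(CM^{-a+\theta a(1+a)}\big)^k\big[(1-uq)^a(1+auq)\big]^{-n/2}.
\end{equation}
Let $\delta>0$ be a constant, small enough for Cases 1 and 3 below.

\textbf{Case 1:} $q_1<q\le\delta$. Take $a=a_1$. The last factor in \eqref{eq:T1} is at most $e^{nq^2}=M^{kq/R}$, and $\binom Lk\le(e/q)^k\le(eM^{7\eta/8})^k$. If $\delta\le R\eta/16$, then
\[
T_k\le\big(CM^{-\eta/8+\delta/R}\big)^k\le M^{-\eta k/32}\le e^{-\kappa nq_1}.
\]

\textbf{Case 2:} $\delta<q<1-\delta$. Use $\binom Lk\le2^L$, $\theta R=u/2$, and $\log(1+x)\ge x-x^2/2$ in \eqref{eq:T1}. This gives
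\[
\frac1n\log T_k\le\frac C{\log M}-a\Big(qR+\frac12\log(1-uq)\Big)+a^2 .
\]
The expression in parentheses is strictly concave in $q$ and vanishes at $0$ and $1$. It is therefore bounded below by a positive constant on $[\delta,1-\delta]$. For a small constant $a$ we get $T_k\le e^{-\kappa n}$.

\textbf{Case 3:} $q\ge1-\delta$. Take $a=a_2$ and $m=L-k$, and use \eqref{eq:wbound} in \eqref{eq:T0}. We first account for the factor $e^{-|H-h|/2}$. Tilting by $\omega^{1-a}\bar\omega^a$ adds a matrix between $0$ and $\tau I$ to the precision matrix of $(\xi_1,\xi_2)$. Under the tilted law, the coordinates of $\Y$ are thus i.i.d.\ centered Gaussians with variance in $[t,1]$. By \eqref{eq:H}, the conditional density of $H$ given $g$ is then at most $C/\sqrt n$. Hence
\[
T_k\le\frac{Ce^{-ah}}{\sqrt n}\binom Lm\Big(\E\sum_j\mu_1(j)^{1-a}\Big)^m\E[\omega^{1-a}\bar\omega^a].
\]
Since $u\tau=\tau-u$, the logarithm of the bracket in \eqref{eq:G2} is $(\tau-u)a(1-a)\bar q+O(\bar q^2)$. Also $n\bar q=(m\log M)/R$. So \eqref{eq:G2} is at most $M^{-m[(\theta'-\theta)a(1-a)-C\delta]}$. We combine this with \eqref{eq:mumom}, applied with $-a$ in place of $a$. For small $\delta$,
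\[
T_k\le\frac{Ce^{-a_2h}}{\sqrt n}\binom Lm\big(CM^{-\eta'+C\delta}\big)^m\le\frac{Ce^{-a_2h}}{\sqrt n}\,\frac{(LM^{-\eta_*})^m}{m!}.
\]

\textbf{Overall bound:} Substitute these estimates in \eqref{eq:Tk}. Cases 1 and 2 together contribute at most $ne^{-\kappa nq_1}$. For Case 3, the Cauchy--Schwarz inequality gives $\sum_{m\ge0}(x^m/m!)^{1/2}\le\sqrt2\,e^x$, which yields the second term of the lemma. \hfill\IEEEQED

\appendix[Proofs of Proposition \ref{prop:Psi} and Lemma \ref{lem:sec}]

Let $\theta^+=(1+\theta(R_1))/2$ and $v^+=2\theta^+\log M$. Note that $\theta\le\theta(R_1)<\theta^+<1$. Limits below are as $M\to\infty$, uniformly in $v\in[0,v^+]$.

\subsubsection*{A lower tail bound}
Let $W^-=M^{-1}\sum_{j\ge2}X_j$, $\theta_1=(1+\theta^+)/2$, and $X_j'=X_j\ind\{X_j\le M^{\theta_1}\}$. Then
\[
\E X_j'=P(v/2+\sqrt vg_1\le\theta_1\log M)\to1,\qquad \E X_j'^2\le M^{\theta_1}.
\]
Chernoff's bound, with $e^{-x}\le1-x+x^2/2$ for $x\geq0$, gives $P(W^-\le1-\delta)\le\exp(-\delta^2M^{1-\theta_1}/8)$ for fixed $\delta\in(0,1)$ and large $M$. By convexity, $\E(W^-)^{-4}\le16\,\E X_1^{-4}\le16M^{20}$. The Cauchy--Schwarz inequality now gives
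\begin{equation}\label{eq:tail}
\E\big[(W^-)^{-2}\ind\{W^-\le1-\delta\}\big]\le M^{-2}.
\end{equation}
Since $\E W^-\le1$, it follows that $W^-\to1$ in probability, and that
\begin{equation}\label{eq:one}
\E\max\{1,(W^-)^{-2}\}\to1,\qquad \E\min\{1,(W^-)^{-2}\}\to1 .
\end{equation}

\subsubsection*{Proof of Proposition \ref{prop:Psi}}
Let $\xi=X_1/M$, which is independent of $W^-$. Gaussian integration by parts gives, for all $v>0$,
\begin{equation}\label{eq:der}
\psi'(v)=\frac12\E\sum_j\mu(j)^2=\frac M2\,\E\frac{\xi^2}{(W^-+\xi)^2}.
\end{equation}
The ratio $(1+\xi)/(W^-+\xi)$ lies between $1$ and $1/W^-$. So by \eqref{eq:one}, with $\phi(x)=x-\log(1+x)$,
\[
\psi'(v)=(1+o(1))\frac M2\,\E\frac{\xi^2}{(1+\xi)^2}=(1+o(1))\frac d{dv}M\E\phi(\xi).
\]
Integrating, $\psi(v)=(1+o(1))\big(M\E\phi(\xi)-M\phi(1/M)\big)$, where $M\phi(1/M)\le1/M$ is negligible because $\eta<1$.

At $v=v_0$ we have $M\E\xi^{1+a_1}=M^{-\eta}$. Tilting by $\xi^{1+a_1}$ gives
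\[
M\E\phi(\xi)=M^{-\eta}\,\E\big[\phi(e^N)e^{-(1+a_1)N}\big],\qquad N\sim\mathcal N\big(\min\{0,3\theta-1\}\log M,\ v_0\big).
\]
Now $\phi(x)$ is within constant factors of $\min\{x,x^2\}$, so the last expectation is at most $C$. It is at least $\kappa/\sqrt{v_0}$, as one sees from the event $N\le0$ if $\theta\le\frac13$ and from $|N|\le1$ otherwise.

For fixed $\theta\le\frac13$ we have $a_1=1$, and $\phi(x)/x^2$ tends to $\frac12$ at zero and to $0$ at infinity. This gives the limits $\frac12$ and $\frac14$. For fixed $\theta>\frac13$, dominated convergence shows that $\sqrt{2\pi v_0}$ times the expectation tends to
\[
\int_0^\infty\phi(x)x^{-2-a_1}dx=\frac\pi{(1+a_1)\sin(\pi a_1)}.
\]
The same argument applies with $\theta^+$ in place of $\theta$. As \eqref{eq:eta} is strictly decreasing in $\theta$, it shows that
\begin{equation}\label{eq:plus}
\psi(v^+)\ge M^{-\eta+\kappa}.
\end{equation}

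\subsubsection*{Proof of Lemma \ref{lem:sec}}
a) We have $\mu(1)\le X_1/(MW^-)$. By symmetry, independence and \eqref{eq:one},
\[
\E\sum_j\mu(j)^pf(g_j)\le2M^{1-p}\E[X_1^pf(g_1)]\qquad\text{for }0\le p\le2,\ f\geq0 .
\]
Both claims follow, since tilting by $X_1$ shifts $g_1$ by $\sqrt{v_0}$, and $\E X_1^p=M^{\theta p(p-1)}$.

b) For $|a|\le\frac12$, Taylor's theorem gives $W^a\le1+a\log W+a^2(\log W)^2e^{|\log W|/2}$. The coefficient of $a^2$ is at most $C(W-1-\log W)$ when $W\ge\frac12$, and at most $CW^{-2}$ otherwise. By \eqref{eq:tail}, for all $v\le v^+$,
\begin{equation}\label{eq:mgf}
\log\E W(v)^a\le-a\psi(v)+Ca^2(\psi(v)+M^{-2}).
\end{equation}
Part b) follows because $\Psi\ge M^{-1}$ for large $M$.

c) Let $F(\lambda)=\sum_je^{\lambda g_j}$. Then $\sum_j\mu(j)^2=F(2\sqrt v)/F(\sqrt v)^2$, which is non-decreasing in $v$ because $\log F$ is convex. By \eqref{eq:der}, $\psi$ is convex. It thus lies above its tangent $\psi_0(v)=\Psi+\psi'(v_0)(v-v_0)$. By \eqref{eq:coll}, $\psi_0(v)\le CM^{-\eta}v$ for $v\ge v^+$.

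Let $\Phi(v)=-a^{-1}\log\E W(v)^a$. Replacing $\sqrt vg_j$ by independent Brownian motions makes $W(v)$ a martingale, so $\Phi$ is non-decreasing. We claim that for all $v\geq0$,
\begin{equation}\label{eq:tan}
\Phi(v)\ge(1-Ca)\psi_0(v)-M^{-2}.
\end{equation}
For $v\le v^+$ this follows from \eqref{eq:mgf}. For $v^+\le v\le\log^2M$, monotonicity, \eqref{eq:mgf} and \eqref{eq:plus} give $\Phi(v)\ge\frac13M^{-\eta+\kappa}\ge CM^{-\eta}v$. For $v\ge\log^2M$, subadditivity gives $\E W(v)^a\le M^{1-a}e^{-a(1-a)v/2}$, so $\Phi(v)\ge v/8$. This proves \eqref{eq:tan}. Finally, sum \eqref{eq:tan} over the $v_\ell$, and use $\sum_\ell\psi_0(v_\ell)\ge L\Psi$ and $M^{-2}\le a\Psi$. \hfill\IEEEQED

\end{document}
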